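\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\mathrm S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\miso}{m_{\mathrm{iso}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\title{Isoperimetric foliations of ALF gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem for large volumes in asymptotically locally flat (ALF) four-manifolds. We prove that the end of every non-flat ALF gravitational instanton is foliated by strictly stable hypersurfaces of constant mean curvature, and that these bound the only isoperimetric regions of large volume. No symmetry or special holonomy is assumed, and twisted and dihedral ends are allowed. In contrast with the asymptotically Euclidean theory of Huisken-Yau (Invent. Math., 1996), the problem depends on a second charge besides the mass, which measures the variation of the length of the fibres. We compute the isoperimetric mass in terms of the two charges, and we give scalar-flat examples of positive mass for which the foliation does not exist.
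\end{abstract}
\maketitle

\section{Introduction}
\noindent We consider Riemannian four-manifolds whose end looks like a circle of fixed length fibred over $\R^3$. To describe the models, let $\theta:\tilde N\to\mathbb S^2$ and the 1-form $\eta$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item a principal circle bundle with a connection form, normalized so that its integral on each fibre is $L>0$;
\item the product $\mathbb S^2\times\R$, with $\eta=dt$.
\end{enumerate}
Let $T$ be the vertical field with $\eta(T)=1$. Let $\Gamma$ be a group acting freely, properly discontinuously and cocompactly on $\tilde N$, such that each $\gamma\in\Gamma$ satisfies $\gamma^*\eta=\pm\eta$ and $\theta\circ\gamma=A_\gamma\theta$ for some $A_\gamma\in O(3)$. On $\tilde E=(1,\infty)\times\tilde N$, with radial coordinate $r$, we set
\[
x=r\theta\in\R^3,\qquad h=|dx|^2+\eta^2 .
\]
The metric $h$ descends to $E=(1,\infty)\times N$, where $N=\tilde N/\Gamma$, and $T$ descends up to sign. The translations of $\R^3$ compatible with $\Gamma$ form the space
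\[
W:=\{a\in\R^3:\ A_\gamma a=a\ \text{ for all }\gamma\in\Gamma\}.
\]

\begin{dfn}\label{defalf}
Let $\tau\in(\frac12,1]$. A smooth, complete, connected Riemannian four-manifold $(M,g)$ is \textup{ALF} of order $\tau$ if the complement of a compact set is identified with a model $E$ in such a way that $k:=g-h$ satisfies
\begin{equation}\label{decay}
|(\nabla^h)^jk|_h\le Cr^{-\tau-j},\qquad 0\le j\le3 .
\end{equation}
If $g$ is also Ricci-flat, it is an \textup{ALF gravitational instanton}.
\end{dfn}

\begin{dfn}\label{defmass}
An ALF manifold is \textup{admissible} if its scalar curvature $\Sc$ and the function $\Ric(T,T)$ are integrable on $E$, and $\Sc=o(r^{-3})$. Let $4\pi\ell R^2$ be the $h$-area of $\{r=R\}$. The \textup{mass} and the \textup{fibre charge} are
\[
m:=\lim_{R\to\infty}\frac1{16\pi\ell}\int_{\{r=R\}}(\dv_hk-d\tr_hk)(\partial_r),\qquad
q:=\lim_{R\to\infty}\frac1{16\pi\ell}\int_{\{r=R\}}\partial_r\big(k(T,T)\big).
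\]
\end{dfn}

Definition \ref{defalf} includes all ALF gravitational instantons in the sense of Biquard, Gauduchon and LeBrun \cite{bgl}, see Remark \ref{rembgl}. We have $W=\R^3$ for the Riemannian Schwarzschild, Taub-bolt and multi-Taub-NUT metrics. The space $W$ is a line for the rotating Kerr metrics, whose end is twisted, and $W=\{0\}$ for the dihedral instantons, such as the Atiyah-Hitchin manifold.

For asymptotically Euclidean manifolds, the mass is known to govern both the large constant mean curvature (CMC) surfaces and the large isoperimetric regions. Huisken and Yau \cite{hy} and Ye \cite{ye} constructed a CMC-foliation of asymptotically Schwarzschild ends of positive mass. The decay assumptions were then weakened by several authors, and the optimal rate was reached by Nerz \cite{nerz}; Eichmair and Koerber \cite{ek} gave a proof by Lyapunov-Schmidt reduction. Eichmair and Metzger \cite{em} proved that, for Schwarzschild asymptotics, the leaves are the unique solutions of the isoperimetric problem. For general asymptotics this is due to Chodosh, Eichmair, Shi and Yu \cite{cesy} and to Yu \cite{yu3} in dimension three, and to Yu \cite{yu} in higher dimensions. Chodosh, Eichmair and Volkmann \cite{cev} treated asymptotically conical manifolds, which include the ALE gravitational instantons. The foliation of these spaces was used by Biquard and Hein \cite{bh} to define a renormalized volume.

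Much less is available for ALF ends. Positive mass theorems have been proved by Minerbe \cite{minerbe} and others, see \cite{kw} and the references there. Isoperimetric regions are understood in the exact product $\R^3\times\mathbb S^1$ and, for large volumes, in more general products \cite{pr,rv}. To our knowledge, neither the CMC-foliation of a general ALF instanton nor the large isoperimetric regions of a non-flat one have been determined. The results above do not apply, since the end collapses when it is rescaled.

In this paper we solve both problems. We compare hypersurfaces with the \textit{tubes} $\{|x-c|=s\}$, $c\in W$, which have constant mean curvature in the model. The first order change of the isoperimetric deficit of a tube is the sum of two terms. One is an integral of the scalar curvature, as in the Euclidean case. The other is a potential given by the length of the fibres. It is of the same order as the first, or larger, and it has no Euclidean counterpart. When $\Ric\ge0$ we show that $q=m$, so that the two terms push the center in the same direction.

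The foliation is obtained by a reduction as in \cite{ek}, performed in charts which unwrap the fibres, where the estimates are uniform despite the collapse. To locate the isoperimetric regions, we average them along the fibres and apply the inequality of Fusco and Julin \cite{fj} to the level sets of the average. In the Euclidean case, the use of this inequality together with Allard's theorem appears in \cite{yu}. In place of the harmonic gauge and the diameter bound used there, we employ a Hardy-type inequality which holds for arbitrary sets of finite perimeter.

We write $|\Omega|$ and $P(\Omega)$ for volume and perimeter, and we identify sets which differ by a null set. An \textit{isoperimetric region} is a set attaining $I(V):=\inf\{P(\Omega):|\Omega|=V\}$. Stability always refers to volume preserving variations. The norm $\|\cdot\|_{2,\alpha}$ on $N$ is the H\"older norm at scale $\lambda$ defined in Section \ref{secbasic}. Our main result is the following.

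\begin{thm}\label{main}
Let $(M,g)$ be a non-flat ALF gravitational instanton or, more generally, a non-flat ALF manifold with $\Ric\ge0$, $\Sc\in L^1$ and $\Sc=o(r^{-3})$.
\begin{enumerate}
\item The complement of a compact set is smoothly foliated by strictly stable closed hypersurfaces $\Sigma_\lambda=\{r=\lambda u^\lambda\}$, $\lambda>\lambda_0$, of constant mean curvature $2/\lambda$, where $u^\lambda:N\to\R$ satisfies $\|u^\lambda-1\|_{2,\alpha}\to0$.
\item For every sufficiently large $V$ there is exactly one isoperimetric region of volume $V$. It is the bounded region enclosed by a leaf.
\end{enumerate}
\end{thm}

We deduce this from a statement in which no sign is imposed on the curvature.

\begin{thm}\label{general}
Let $(M,g)$ be an admissible ALF manifold.
\begin{enumerate}
\item If $W=\{0\}$ or $3m+q\ne0$, the complement of a compact set is smoothly foliated by graphs $\Sigma_\lambda=\{r=\lambda u^\lambda\}$ of mean curvature $2/\lambda$, with $\|u^\lambda-1\|_{2,\alpha}\to0$. They are strictly stable if $W=\{0\}$ or $3m+q>0$, and unstable otherwise.
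\item As $\lambda\to\infty$ we have $I(\frac{4\pi}3\ell\lambda^3)=4\pi\ell\,(\lambda^2-\miso\lambda+o(\lambda))$, where
\[
\miso=m+q\ \ \text{if }W=\{0\},\qquad
\miso=\max\{m+q,\ \tfrac23q,\ 0\}\ \ \text{if }W\ne\{0\}.
\]
\item If $W=\{0\}$, or if $3m+q>0$ and $m+q>0$, then conclusion \textup{(ii)} of Theorem \ref{main} holds.
\end{enumerate}
\end{thm}

The number $\miso$ is the analogue of Huisken's isoperimetric mass \cite{huisken}. Our last result shows that the usual Euclidean hypotheses are not sufficient for ALF ends.

\begin{thm}\label{examples}
On $\R^3\times\mathbb S^1$ there are scalar-flat ALF metrics $g_1,g_2$ of order $1$ and of positive mass with the following properties.
\begin{enumerate}
\item There is $\varepsilon>0$ such that, for all large $\lambda$, no graph $\{r=\lambda u\}$ with $\|u-1\|_{2,\alpha}\le\varepsilon$ has constant mean curvature for $g_1$.
\item The metric $g_2$ is admissible, its leaves $\Sigma_\lambda$ are unstable, and $\miso=0$.
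\end{enumerate}
\end{thm}

The first example also bears on a question of McCormick \cite{mccormick} about weighted manifolds, see Remark \ref{remfinal}. In Proposition \ref{modified} we show that a foliation governed by the mass alone is recovered if the mean curvature is corrected by the length of the fibres.

\section{Preliminaries and notations}
\subsection{Definitions and basic properties}\label{secbasic}
From now on $(M,g)$ is ALF. Decreasing $\tau$, we assume $\frac12<\tau<1$. We modify $r$ on a bounded set so that it is a smooth positive function on $M$.

\smallskip
\noindent\textbf{Notation for the constants.} The letter $C$ and the symbols $O$, $o$ may depend on $(M,g)$ and on the model, but never on the scale $\lambda$ or on the sets and centers under consideration. The scale is always assumed to be large.

\smallskip
We set $\jx=(1+|x|^2)^{1/2}$. For $c\in\R^3$, $s\ge1$ and $F\subset\R^3$ we will often use
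\begin{equation}\label{elem}
\int_{\partial B_s(c)}\jx^{-p}\le Cs^{2-p}\quad(0\le p<2),\qquad
\int_F\jx^{-p}\le C|F|^{1-p/3}\quad(0\le p<3).
\end{equation}

Let $X_1,X_2,X_3$ be the horizontal lifts to $\tilde E$ of the coordinate fields of $\R^3$. The frame $(X_1,X_2,X_3,T)$ is orthonormal and divergence-free for $h$. We have $[X_i,T]=0$, while $[X_i,X_j]$ is $T$ times a function of $x$ homogeneous of degree $-2$. Hence \eqref{decay} is equivalent to the same bounds for the frame derivatives of the components of $k$. Moreover $\Ric_h(X_i,X_j)$ and $\Ric_h(T,T)$ are $O(r^{-4})$.

\begin{rem}\label{rembgl}
In \cite{bgl} the cross-section is finitely covered by $\mathbb S^3$ or $\mathbb S^2\times\mathbb S^1$, and it carries a pair $\pm(T,\eta)$ with $\eta(T)=1$, $\iota_Td\eta=0$ and a transverse metric of curvature one. The developing map fibres the universal cover over $\mathbb S^2$ by orbits of $T$. This gives either \textup{(a)}, or $\mathbb S^2\times\R$ with $\eta=dt+\beta$, where $\beta$ is a form on $\mathbb S^2$ which can be taken coclosed. In the second case the deck transformations then preserve $\pm dt$, and $\beta$ contributes a term of order $r^{-1}$ to $k$. So Definition \ref{defalf} holds with $\tau=1$.
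\end{rem}

\noindent\textbf{Unwrapped charts.} Fix a finite atlas of $\mathbb S^2$, with coordinates $z$, and a section of $\tilde N$ over each chart. We send $(\varrho,z,t)\in(\frac14,4)\times\R^2\times\R$ to the point of $E$ with $r=\lambda\varrho$ obtained by flowing the section along $T$ for time $\lambda t$. This map is a local diffeomorphism, and it pulls back $\lambda^{-2}h$ to
\[
d\varrho^2+\varrho^2g_{\mathbb S^2}+(dt+\lambda^{-1}\beta)^2,
\]
for a fixed form $\beta$. By \eqref{decay}, the pull-back of $\lambda^{-2}k$ is $O(\lambda^{-\tau})$ in $C^3$. The restriction to a $t$-interval of length $4$ will be called an \textit{unwrapped chart}. It covers each point at most $C\lambda$ times.

We fix $\alpha\in(0,1)$ and define $\|u\|_{j,\alpha}$, for $u:N\to\R$, as the supremum of the $C^{j,\alpha}$ norms in these charts. We equip $N$ with the metric $h_\lambda=g_{\mathbb S^2}+\lambda^{-2}\eta^2$. Its normalized volume $\mu$ is a probability measure independent of $\lambda$.

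\smallskip
\noindent\textbf{Averages.} In case (a) let $\mathcal D=\tilde E$. In case (b) the group $\Gamma$ contains a screw motion $\gamma_0(\theta,t)=(A_{\gamma_0}\theta,t+L)$ with $L>0$, which generates a subgroup of finite index; we let $\mathcal D=\{0\le t<L\}$. In both cases each fibre of $x:\mathcal D\to\R^3$ has length $L$, and $\mathcal D\to E$ has $L/\ell$ sheets. We denote by $\bar f(x)$ the mean of $f$ on the fibre of $\mathcal D$, so that
\[
\int_Ef\,dv_h=\ell\int\bar f\,dx .
\]
Horizontal tensors are averaged componentwise. Their \textit{full average} is obtained by averaging further under the compact group $K=\overline{\{A_\gamma\}}\subset O(3)$.

Averaging turns $X_i$ into $\partial_i$. Moreover, \textit{the full average of $Tf$ vanishes} for every horizontal tensor $f$, assumed $\gamma_0$-invariant in case (b). This is clear in case (a). In case (b), $L\,\overline{Tf}$ is the difference between $f|_{t=0}$ and its image under $A_{\gamma_0}\in K$, up to sign.

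Fix a large $r_1$ and a radial cut-off $\zeta_1$, equal to $0$ for $r\le r_1/2$ and to $1$ for $r\ge r_1$. On $\R^3$ we define
\[
\bar\kappa_{ij}=\zeta_1\overline{k(X_i,X_j)},\qquad
\bar\varphi=\tfrac12\zeta_1\overline{k(T,T)},\qquad
\bar\psi=\tfrac12\tr\bar\kappa+\bar\varphi ,
\]
and we call $\kappa,\varphi$ the $K$-averages of $\bar\kappa,\bar\varphi$. All these fields decay as in \eqref{decay}. We choose $r_1$ so that $|\bar\kappa|,|\bar\psi|\le\frac12$ everywhere and $|k|\le\frac12$ for $r\ge r_1$. Since $T$-derivatives of $k$ are $O(r^{-1-\tau})$, on $\mathcal D$ we have
\begin{equation}\label{almostinv}
k(X_i,X_j)=\bar\kappa_{ij}+O(r^{-2\tau}),\qquad k(T,T)=2\bar\varphi+O(r^{-2\tau}).
\end{equation}

\begin{lem}\label{fieldY}
There is a smooth vector field $Y$ on $M$ with $|Y|\le Cr^{-1}$ and $\dv Y\ge C^{-1}r^{-2}$. In particular $\int r^{-2}f^2\le C\int|\nabla f|^2$ for all compactly supported Lipschitz functions $f$.
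\end{lem}
\begin{proof}
Let $Y_0$ equal $r^{-1}\partial_r$ near infinity, so that $\dv Y_0=r^{-2}+O(r^{-2-\tau})$. For $R$ large, the integral of $\dv Y_0$ on $\{r<R\}$ is positive. Hence there is a smooth $f_0>0$ such that $f_0-\dv Y_0$ has compact support and zero integral. As $M$ is connected, this difference is the divergence of a compactly supported field, which we add to $Y_0$. The last claim follows by integrating $f^2\dv Y$ by parts.
\end{proof}

\subsection{Mass and fibre charge}
On $\R^3$ we set
\[
\mathcal R_{ij}=\tfrac12\big(\partial_l\partial_i\kappa_{jl}+\partial_l\partial_j\kappa_{il}-\Delta\kappa_{ij}-\partial_i\partial_j\tr\kappa\big)-\partial_i\partial_j\varphi,\qquad \mathcal R_0=-\Delta\varphi,
\]
\[
\mathcal S=\mathcal R_{ii}+\mathcal R_0=\partial_i\partial_j\kappa_{ij}-\Delta\tr\kappa-2\Delta\varphi .
\]

\begin{lem}\label{linric}
Up to errors $O(r^{-2-2\tau})$, the fields $\mathcal R_{ij}$, $\mathcal R_0$, $\mathcal S$ are the full averages of $\Ric(X_i,X_j)$, $\Ric(T,T)$, $\Sc$. If $\Sc\in L^1$, then $m$ exists and $\int\mathcal S=16\pi m$. If $\Ric(T,T)\in L^1$, then $q$ exists and $\int\mathcal R_0=-8\pi q$.
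\end{lem}
\begin{proof}
In the frame $(e_A)=(X_1,X_2,X_3,T)$ we have
\[
(\Ric_g-\Ric_h)_{AB}=\tfrac12\big(e_Ce_Ak_{BC}+e_Ce_Bk_{AC}-e_Ce_Ck_{AB}-e_Ae_Bk_{CC}\big)+O(r^{-2-2\tau}),
\]
because the terms containing the connection of $h$ are $O(r^{-3-\tau})$. In the components $ij$ and $TT$, every term with a $T$-derivative has zero full average. The remaining terms give $\mathcal R_{ij}$ and $\mathcal R_0$. The errors are integrable since $2+2\tau>3$. In the same way, the two integrals in Definition \ref{defmass} equal
\[
\ell\int_{\partial B_R(0)}(\partial_i\kappa_{ij}-\partial_j\tr\kappa-2\partial_j\varphi)\nu_j+o(1)\qquad\text{and}\qquad 2\ell\int_{\partial B_R(0)}\partial_r\varphi .
\]
We conclude by the divergence theorem.
\end{proof}

The use of the Bochner formula in the next result goes back to Minerbe \cite{minerbe}, who treated circle fibrations. We give an argument which needs no weighted elliptic theory and covers twisted ends.

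\begin{prp}\label{positive}
If $\Ric\ge0$ and $\Sc\in L^1$, then $q=m$. If in addition $W\ne\{0\}$ and $g$ is not flat, then $m>0$.
\end{prp}
\begin{proof}
Since $|\Ric|\le\Sc$, the tensor $\mathcal G_{ij}=\mathcal R_{ij}-\frac12\mathcal S\delta_{ij}$ is integrable. A direct computation gives $\partial_i\mathcal G_{ij}=0$. As in von Laue's classical argument, we test this identity with $x_l\zeta(x/R)$, where $\zeta$ is a cut-off, and let $R\to\infty$. We find $\int\mathcal G_{jl}=0$, that is
\begin{equation}\label{laue}
\int_{\R^3}\mathcal R_{ij}=8\pi m\,\delta_{ij}.
\end{equation}
Taking the trace gives $16\pi m+8\pi q=24\pi m$, so $q=m$.

Let $a\in W$ be a unit vector, identified with its horizontal lift. Let $y$ be any smooth function equal to $a\cdot x$ near infinity. Then $\nabla^2y=O(r^{-1-\tau})$ is in $L^2$ and, up to errors $O(r^{-1-2\tau})$,
\[
d|\nabla y|^2=-d\big(k(a,a)\big),\qquad \Delta y=-e_A\big(k(e_A,a)\big)+\tfrac12a(\tr_hk).
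\]
Hence the flux of $\frac12\nabla|\nabla y|^2-\Delta y\,\nabla y$ through $\{r=R\}$ is, up to $o(1)$,
\[
\ell\int_{\partial B_R(0)}\Big(-\tfrac12\partial_r\kappa_{aa}+(a\cdot\nu)\big(\partial_i\kappa_{ia}-\tfrac12\partial_a\tr\kappa-\partial_a\varphi\big)\Big)=\ell\int_{B_R(0)}\mathcal R(a,a),
\]
where an index $a$ denotes contraction with $a$. The Bochner formula and \eqref{laue} give
\begin{equation}\label{bochner}
8\pi\ell m=\int_M|\nabla^2y|^2+\Ric(\nabla y,\nabla y)-(\Delta y)^2 .
\end{equation}
A complete manifold of infinite volume has no nonzero $L^2$ harmonic functions \cite{yau}, so $\Delta C_c^\infty(M)$ is dense in $L^2$. We can thus choose functions $y_j$ as above with $\Delta y_j\to0$ in $L^2$. By \eqref{bochner}, $m\ge0$.

Suppose that $m=0$. Then $\nabla^2y_j\to0$ in $L^2$. We apply Lemma \ref{fieldY} to $|\nabla y_j-\nabla y_i|$ and find that $r^{-1}(\nabla y_j-\nabla y_1)$ converges in $L^2$. Thus $\nabla y_j$ converges locally to a parallel gradient $\nabla y_\infty$, which is not zero because $r^{-1}\nabla y_1\notin L^2$. Its flow consists of isometries. Each orbit leaves every compact set, since $y_\infty$ grows linearly along it. As the curvature tends to zero at infinity, $g$ is flat.
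\end{proof}

\subsection{Tubes}
For $c\in W$ the function $|x-c|$ is defined on $E$, and we set $\mathcal T_{c,s}=\{r>r_1,\ |x-c|<s\}$. The tube $\{|x-c|=s\}$ has $h$-mean curvature $2/s$. For a hypersurface with $h$-unit normal $\nu$ we have
\begin{equation}\label{elements}
\frac{dA_g}{dA_h}=1+\tfrac12\big(\tr_hk-k(\nu,\nu)\big)+O(r^{-2\tau}),\qquad \frac{dv_g}{dv_h}=1+\tfrac12\tr_hk+O(r^{-2\tau}).
\end{equation}
This leads us to set $\Theta(x,z)=\bar\psi(x)-\frac12\bar\kappa_x(z,z)$ and, for a set $F\subset\R^3$ of finite perimeter with $|F|=\frac{4\pi}3s^3$,
\[
\Lambda(F)=\int_{\partial^*F}\Theta(x,\nu)-\frac2s\int_F\bar\psi,\qquad \Lambda(c,s)=\Lambda(B_s(c)).
\]
By \eqref{elem}, for all $c\in\R^3$ and $s\ge1$,
\begin{equation}\label{Lbounds}
|\Lambda(c,s)|\le Cs^{2-\tau},\qquad|\nabla_{c,s}\Lambda(c,s)|\le Cs^{1-\tau}.
\end{equation}

For $\varphi=0$, identity \eqref{identity} below is \cite[Prop. 2.1]{yu}. Its last term is the source of the differences between the ALF and the Euclidean theory.

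\begin{lem}\label{reduced}
For $c\in W$ we have
\begin{equation}\label{identity}
\Lambda(c,s)=-\frac1{4s}\int_{B_s(c)}\big(s^2-|x-c|^2\big)\mathcal S+\frac1s\int_{B_s(c)}\varphi .
\end{equation}
Suppose that $(M,g)$ is admissible, and set
\[
G(\xi)=\begin{cases}\frac{4\pi}3(3m+q)|\xi|^2-4\pi(m+q)&\text{if }|\xi|\le1,\\[2pt]
-\frac{8\pi}3q\,|\xi|^{-1}&\text{if }|\xi|\ge1.\end{cases}
\]
Then $\lambda^{-1}\Lambda(\lambda\xi,\lambda\sigma)\to\sigma G(\xi/\sigma)$ as $\lambda\to\infty$, uniformly for $\xi\in W$ and $|\sigma-1|\le\frac14$. The convergence is in $C^2$ on the subset where $|\xi|\le\frac14$.
\end{lem}
\begin{proof}
The ball $B=B_s(c)$ is $K$-invariant, so we can replace $\bar\kappa,\bar\varphi$ by $\kappa,\varphi$ in $\Lambda$. Integrating by parts twice, we get
\[
\int_B(s^2-|x-c|^2)\mathcal S=2s\int_{\partial B}\big(\kappa(\nu,\nu)-\tr\kappa-2\varphi\big)+\int_B(4\tr\kappa+12\varphi),
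\]
which is \eqref{identity}.

In the admissible case $\mathcal R_0\in L^1$, and $\varphi$ is its Newtonian potential, because both tend to zero at infinity. The Newtonian potential of the unit ball is $U(z)=\frac12-\frac16|z|^2$ for $|z|\le1$ and $U(z)=\frac1{3|z|}$ for $|z|\ge1$. With $z=(y/\lambda-\xi)/\sigma$ we obtain
\[
\lambda^{-1}\Lambda(\lambda\xi,\lambda\sigma)=\sigma\int_{\R^3}\Big(-\tfrac14(1-|z|^2)_+\,\mathcal S(y)+U(z)\,\mathcal R_0(y)\Big)\,dy .
\]
The two kernels are bounded and uniformly continuous, so the uniform convergence follows from Lemma \ref{linric}.

Now let $|\xi|\le\frac14$. The kernels are smooth where $|y|\le\lambda/4$. Their derivatives in $(\xi,\sigma)$ up to order two are bounded, except that the second derivatives of the first kernel contain a measure on $\{|z|=1\}$. This contributes at most $C\lambda\int_{\partial B_{\lambda\sigma}(\lambda\xi)}|\mathcal S|$, which tends to zero because $\mathcal S=o(r^{-3})$.
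\end{proof}

\section{Spectral theory and the CMC-foliation}
\subsection{The model operator}
For $u:N\to\R$ with $\|u-1\|_{2,\alpha}\le\frac14$, let $\mathcal H(u)$ be $\lambda$ times the $g$-mean curvature of $\{r=\lambda u\}$. Let $\mathcal H_0(u)$ be the same quantity for $h$, and let $\mathcal E=\mathcal H-\mathcal H_0$. In unwrapped charts these are quasilinear operators. The coefficients of $\mathcal H_0$ are smooth, uniformly in $\lambda$. Those of $\mathcal E$ involve $k$ and its first derivatives, and are $O(\lambda^{-\tau})$ in $C^2$. Therefore
\begin{equation}\label{Ebounds}
\begin{gathered}
\|\mathcal E(u)\|_{0,\alpha}\le C\lambda^{-\tau},\qquad\|D\mathcal E(u)w\|_{0,\alpha}\le C\lambda^{-\tau}\|w\|_{2,\alpha},\\
\sup|(D\mathcal E(u)-D\mathcal E(u'))w|\le C\lambda^{-\tau}\|u-u'\|_{2,\alpha}\|w\|_{2,\alpha}.
\end{gathered}
\end{equation}
The level sets of $r$ are $h$-equidistant with mean curvature $2/r$. Hence $D\mathcal H_0(1)=-\Delta_\lambda-2$, where $\Delta_\lambda$ is the Laplacian of $h_\lambda$. Let $\mathcal W=\{a\cdot\theta:a\in W\}$, and let $\mathcal V$ be its $L^2(\mu)$-orthogonal complement in $C^{2,\alpha}(N)$.

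\begin{lem}\label{spectrum}
For large $\lambda$, the eigenfunctions of $-\Delta_\lambda$ with eigenvalue less than $6$ are the constants and the elements of $\mathcal W$, which have eigenvalue $2$. The map
\[
\mathcal V\times W\to C^{0,\alpha}(N),\qquad(v,b)\mapsto(-\Delta_\lambda-2)v-b\cdot\theta,
\]
has an inverse which is bounded uniformly in $\lambda$.
\end{lem}
\begin{proof}
In case (a), $-\Delta_\lambda$ is the sum of $-\lambda^2T^2$ and of a nonnegative operator commuting with $T$. So it is at least $(2\pi\lambda/L)^2$ on functions with zero mean on the fibres.

In case (b) we lift to $\tilde N/\langle\gamma_0\rangle$. A basis of eigenfunctions is given by $\phi(\theta)e^{i\omega t}$, where $\phi$ is a spherical harmonic of degree $j$ with $\phi\circ A_{\gamma_0}=e^{-i\omega L}\phi$. The eigenvalue is $j(j+1)+\lambda^2\omega^2$. For $j\le1$ the possible $\omega$ form a discrete set independent of $\lambda$.

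In both cases an eigenfunction with eigenvalue less than $6$ is thus a $\Gamma$-invariant spherical harmonic of degree at most one. This proves the first claim, and bounds the inverse in $L^2(\mu)$. An unwrapped chart has multiplicity at most $C\lambda$, while $(N,h_\lambda)$ has volume $4\pi\ell/\lambda$. So the $L^2$ norm of $v$ in any chart is at most $C\|v\|_{L^2(\mu)}$, and we conclude by interior Schauder estimates.
\end{proof}

\subsection{The reduction}
For $p=(\xi,\sigma)\in W\times\R$ close to $p_0=(0,1)$, the tube with center $\lambda\xi$ and radius $\lambda\sigma$ is the graph of
\[
u_p=\xi\cdot\theta+\sqrt{\sigma^2-|\xi|^2+(\xi\cdot\theta)^2},\qquad\text{and}\qquad\mathcal H_0(u_p)=2/\sigma .
\]

\begin{lem}\label{LS}
There are $\varepsilon_1,\varepsilon_2>0$ such that the following holds for large $\lambda$.
\begin{enumerate}
\item For $|\xi|,|\sigma-1|\le\varepsilon_1$ there is a unique $(v_p,b_p)\in\mathcal V\times W$ with $\|v_p\|_{2,\alpha}+|b_p|\le\varepsilon_1$ and
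\begin{equation}\label{LSeq}
\mathcal H(u_p+v_p)=2/\sigma+b_p\cdot\theta .
\end{equation}
It is smooth in $p$, and $(v_p,b_p)$ and its first derivatives in $p$ are $O(\lambda^{-\tau})$ in $\mathcal V\times W$.
\item If $\|u-1\|_{2,\alpha}\le\varepsilon\le\varepsilon_2$ and $\mathcal H(u)$ is constant, then $u=u_p+v_p$ for some $p$ with $b_p=0$ and $|p-p_0|\le C(\varepsilon+\lambda^{-\tau})$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{Ebounds}, the derivative of \eqref{LSeq} in $(v,b)$ differs from the map of Lemma \ref{spectrum} by $O(\varepsilon_1+\lambda^{-\tau})$, and the error at $(0,0)$ is $\mathcal E(u_p)=O(\lambda^{-\tau})$. The contraction principle gives existence, uniqueness and the bound on $(v_p,b_p)$. Smoothness follows from the implicit function theorem. Differentiating in $p$, we find
\[
D\mathcal H(u_p+v_p)\partial v_p-\partial b_p\cdot\theta=\big(D\mathcal H_0(u_p)-D\mathcal H(u_p+v_p)\big)\partial u_p=O(\lambda^{-\tau}),
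\]
which completes (i).

For (ii), define $\sigma$ by $\mathcal H(u)=2/\sigma$ and let $\xi\cdot\theta$ be the projection of $u$ on $\mathcal W$. Since $u_p-\xi\cdot\theta$ is even in $\theta$, we have $u-u_p\in\mathcal V$. The uniqueness in (i) applies.
\end{proof}

For $a\in W$ let $\omega_{p,a}=u_p^2\,\partial_au_p$, where $\partial_a$ is the derivative in $\xi$. Then $4\pi\ell\lambda^2\omega_{p,a}\,d\mu$ is the measure $(a\cdot\nu)\,dA_h$ on the tube. We define $\mathcal F(p)\in W$ by
\[
\mathcal F(p)\cdot a=4\pi\lambda\int_N(b_p\cdot\theta)\,\omega_{p,a}\,d\mu .
\]
At $p_0$ the integral equals $\frac13b_p\cdot a$. Hence, for $\varepsilon_1$ small, $\mathcal F(p)=0$ if and only if $b_p=0$.

\begin{lem}\label{force}
For $a\in W$ we have $\mathcal F(p)\cdot a=a\cdot(\nabla_c\Lambda)(\lambda\xi,\lambda\sigma)+O(\lambda^{1-2\tau}|a|)$, in $C^1$ with respect to $p$.
\end{lem}
\begin{proof}
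Let $\dot{\mathcal H}_p$ be the part of $\mathcal E(u_p)$ which is linear in $k$. By \eqref{LSeq} we can write $b_p\cdot\theta=D\mathcal H_0(u_p)v_p+\dot{\mathcal H}_p+Q_p$, where $Q_p$ is the sum of
\[
\mathcal H_0(u_p+v_p)-\mathcal H_0(u_p)-D\mathcal H_0(u_p)v_p,\qquad\mathcal E(u_p+v_p)-\mathcal E(u_p),\qquad\mathcal E(u_p)-\dot{\mathcal H}_p .
\]
By Lemma \ref{LS}, \eqref{Ebounds} and \eqref{decay}, these three terms and their first derivatives in $p$ are uniformly $O(\lambda^{-2\tau})$.

The function $D\mathcal H_0(u_p)v_p$ is in the range of the Jacobi operator of the model tube. This operator is self-adjoint. It annihilates $a\cdot\nu$, because the translated tubes have the same mean curvature. So this term is orthogonal to $\omega_{p,a}$.

Finally, let $c=\lambda\xi$ and $s=\lambda\sigma$. Consider the area of the tube minus $2/s$ times the volume of $\mathcal T_{c,s}$, in the metric $h+\epsilon k$. Its derivative in $\epsilon$ at zero is $\ell\Lambda(c,s)$, up to a term independent of $c$. Its derivative in $c$ is given by the first variation formula, whose integrand contains the factor $H_{h+\epsilon k}-2/s$, which vanishes at $\epsilon=0$. Equating the mixed derivatives, we obtain
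\[
a\cdot\nabla_c\Lambda(c,s)=4\pi\lambda\int_N\dot{\mathcal H}_p\,\omega_{p,a}\,d\mu .\qedhere
\]
\end{proof}

\subsection{The foliation and its stability operator}
In this subsection $(M,g)$ is admissible, and either $W=\{0\}$ or $3m+q\ne0$. Since $\tau>\frac12$, Lemmas \ref{reduced} and \ref{force} give
\begin{equation}\label{limitforce}
\mathcal F(\xi,\sigma)\longrightarrow\frac{8\pi}3(3m+q)\frac\xi\sigma\qquad\text{in }C^1 .
\end{equation}

\begin{prp}\label{foliation}
For large $\lambda$ there is a unique graph $\Sigma_\lambda=\{r=\lambda u^\lambda\}$ with mean curvature $2/\lambda$ and $\|u^\lambda-1\|_{2,\alpha}\le\varepsilon_2$. We have $\|u^\lambda-1\|_{2,\alpha}\to0$, and the $\Sigma_\lambda$ smoothly foliate the complement of a compact set. For large $\lambda$, every CMC graph $\{r=\lambda u\}$ with $\|u-1\|_{2,\alpha}\le\varepsilon_2$ is a leaf.
\end{prp}
\begin{proof}
By \eqref{limitforce} and the contraction principle, $\mathcal F(\cdot,\sigma)$ has exactly one zero $\xi(\sigma)$ with $|\xi|\le\varepsilon_1$, and $|\xi(\sigma)|+|\xi'(\sigma)|=o(1)$. Let $w_\sigma=u_p+v_p$ for $p=(\xi(\sigma),\sigma)$. Then
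\[
\mathcal H(w_\sigma)=2/\sigma,\qquad\|w_\sigma-\sigma\|_{2,\alpha}+\|\partial_\sigma w_\sigma-1\|_{2,\alpha}=o(1).
\]
By Lemma \ref{LS}(ii), every CMC graph with $\|u-1\|_{2,\alpha}\le\varepsilon_2$ is one of these. We set $u^\lambda=w_1$. The norms at the scales $\lambda$ and $\sigma\lambda$ are uniformly equivalent, so uniqueness at scale $\sigma\lambda$ shows that $\{r=\lambda w_\sigma\}=\Sigma_{\sigma\lambda}$. Thus the family is smooth in $\lambda$. It is a foliation because $\partial_\sigma w_\sigma>0$.
\end{proof}

Let $\mathcal L=-\Delta_{\Sigma_\lambda}-|\mathrm{II}|^2-\Ric(\nu,\nu)$ be the stability operator of $\Sigma_\lambda$. In the Euclidean case its translational eigenvalues are asymptotic to $6m\lambda^{-3}$, see \cite{hy,nerz}. Here they also depend on $q$.

\begin{prp}\label{stability}
The operator $\mathcal L$ has one eigenvalue $(-2+o(1))\lambda^{-2}$ and $\dim W$ eigenvalues $(6m+2q+o(1))\lambda^{-3}$. All the others are at least $3\lambda^{-2}$. For large $\lambda$, the leaf is strictly stable if $W=\{0\}$ or $3m+q>0$, and unstable otherwise.
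\end{prp}
\begin{proof}
After rescaling, the induced metric is $(1+o(1))h_\lambda$ and the potential is $2+o(1)$. By Lemma \ref{spectrum} and the min-max principle, $\lambda^2\mathcal L$ has one eigenvalue $-2+o(1)$ and $\dim W$ eigenvalues $o(1)$, while the others are at least $3$.

We differentiate \eqref{LSeq} at $p=(\xi(1),1)$ in the direction $a\in W$. The rescaled normal speed $f_a=a\cdot\theta+o(|a|)$ satisfies $\lambda^2\mathcal Lf_a=\partial_ab_p\cdot\theta$. Since $b_p=0$, \eqref{limitforce} gives $\lambda\,\partial_ab_p=(6m+2q)a+o(|a|)$. Thus
\[
\|(\lambda^3\mathcal L-6m-2q)f_a\|_{L^2}=o(1)\|f_a\|_{L^2}
\]
on a space of dimension $\dim W$, which locates the small eigenvalues.

If $W\ne\{0\}$ and $3m+q<0$, there are at least two negative eigenvalues, and the leaf is unstable. In the other cases $\mathcal L$ has index one and no kernel. The lapse $f_0>0$ of the foliation satisfies $\mathcal Lf_0=-2\lambda^{-2}$. So the form $\int f\mathcal Lf$ is negative on $f_0$, and the orthogonal complement of $f_0$ for this form consists of the functions with zero mean. The form is therefore positive definite on them.
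\end{proof}

\section{Large isoperimetric regions}
\subsection{Averaging sets along the fibres}
We refer to \cite{maggi} for sets of finite perimeter. Let $\Omega\subset\{r>r_1\}$ have finite volume and perimeter. We lift it to $\tilde E$ and write its $h$-unit normal as $\nu=\nu'_iX_i+\nu_0T$. Let $\bar\chi:\R^3\to[0,1]$ be the average of its characteristic function $\chi$, and let $F_\vartheta=\{\bar\chi>\vartheta\}$ for $0<\vartheta<1$. We fix a finite generating set $\Gamma_0$ of $\Gamma$.

\begin{lem}\label{slices}
\begin{enumerate}
\item If $\Phi(x,z)$ is continuous and is a norm in $z\in\R^3$, then
\[
\int_0^1\!\!\int_{\partial^*F_\vartheta}\Phi(x,\nu_{F_\vartheta})\,d\vartheta\le\frac1L\int_{\partial^*\Omega\cap\mathcal D}\Phi(x,\nu')\,dA_h .
\]
\item There is a set $Z\subset\R^3$ with $|Z|\le CP(\Omega)$ such that, for $x\notin Z$, we have $\bar\chi(x)\in\{0,1\}$ and $\bar\chi(A_\gamma x)=\bar\chi(x)$ for all $\gamma\in\Gamma_0$.
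\end{enumerate}
\end{lem}
\begin{proof}
The measure $-L\,D\bar\chi$ is the push-forward under $x$ of $\nu'dA_h$ on $\partial^*\Omega\cap\mathcal D$. So (i) follows from Jensen's inequality and the coarea formula.

For (ii), let $\mathcal D'=\tilde E$ in case (a). In case (b) let $\mathcal D'$ be a slab $\{|t|<L'\}$ containing $\mathcal D$ and all $\gamma^{-1}\mathcal D$, $\gamma\in\Gamma_0$. Let $Z$ be the set of $x$ such that $\chi$ is not a.e. constant on the fibre of $\mathcal D'$ over $x$. On each such fibre the variation of $\chi$ is at least one, so $|Z|\le\int_{\partial^*\Omega\cap\mathcal D'}|\nu_0|\,dA_h\le CP(\Omega)$. Finally, $\bar\chi(A_\gamma x)$ is the mean of $\chi$ on the fibre of $\gamma^{-1}\mathcal D$ over $x$.
\end{proof}

\begin{lem}\label{basic}
Let $\Omega\subset M$ have finite volume and perimeter.
\begin{enumerate}
\item $P(\Omega)\ge C^{-1}\min\{|\Omega|,|\Omega|^{2/3}\}$.
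\item If $|\Omega|$ is large and $|v|\le|\Omega|/2$, then $I(|\Omega|+v)\le(1+C|v|/|\Omega|)P(\Omega)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Omega\subset\{r>r_1\}$, Lemma \ref{slices} and the Sobolev inequality in $\R^3$ give
\[
|\Omega|\le C\big(|Z|+|\{\bar\chi=1\}|\big)\le C\big(P(\Omega)+P(\Omega)^{3/2}\big).
\]
In general, integrating $\dv Y$ from Lemma \ref{fieldY} on $\Omega$ shows that $|\Omega\cap\{r<r_1+1\}|\le CP(\Omega)$. We can then cut $\Omega$ at a radius in $(r_1,r_1+1)$ along a slice of area at most $CP(\Omega)$, and apply the previous case. This proves (i).

Let $Y_1$ be a smooth field equal to $r\partial_r$ near infinity. By \eqref{decay}, the Lie derivative of $g$ along $Y_1$ is bounded and $\dv Y_1=3+O(r^{-\tau})$. Along the flow of $Y_1$ we thus have $P(\Omega_t)\le e^{C|t|}P(\Omega)$, and $\frac d{dt}|\Omega_t|\ge2|\Omega_t|-C\ge|\Omega_t|$ as long as the volume is large. This proves (ii).
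\end{proof}

\subsection{Expansion of the perimeter}
For $F\subset\R^3$ with $|F|=\frac{4\pi}3s^3$ we set
\[
\delta(F)=P(F)-4\pi s^2,\qquad J(F)=\int_{\partial^*F}\jx^{-2\tau}.
\]
The inequality of Fusco and Julin \cite[Thm. 1.1]{fj} states that there is $c\in\R^3$ such that, with $\rho=|x-c|$ and $e=(x-c)/\rho$,
\begin{equation}\label{FJ}
|F\triangle B_s(c)|\le Cs^2\sqrt{\delta(F)},\qquad\int_{\partial^*F}|\nu-e|^2\le C\delta(F).
\end{equation}

\begin{lem}\label{hardy}
If $s\ge1$ and $c$ satisfies \eqref{FJ}, then
\[
|\Lambda(F)-\Lambda(c,s)|\le C\sqrt{\delta(F)}\,\big(s^{2-2\tau}+J(F)\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Write $B=B_s(c)$ and $\delta=\delta(F)$. We call a quantity \textit{small} if it obeys the bound in the statement. By \eqref{FJ} and the Cauchy-Schwarz inequality,
\[
\int_{\partial^*F}\jx^{-\tau}|\nu-e|\qquad\text{and}\qquad s^{-1-\tau}|F\triangle B|
\]
are small. The vector fields below are bounded and smooth away from $c$, with divergence $O(1+\rho^{-1})$. So the divergence theorem applies to them on $F$, on $B$ and on $F\triangle B$.

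We first show that $\int_{F\triangle B}\rho^{-1-\tau}$ is small. This is clear for the part where $\rho\ge s/2$. Since $\dv e=2/\rho$ and $|F|=|B|$, we have
\[
\frac12\int_{\partial^*F}|\nu-e|^2=P(F)-\int_F\frac2\rho=\delta+2\int_{F\triangle B}\Big|\frac1\rho-\frac1s\Big| .
\]
Hence the integral of $\rho^{-1}$ on $(F\triangle B)\cap\{\rho<s/2\}$ is at most $C\delta$. As $\int_B\rho^{-1-2\tau}\le Cs^{2-2\tau}$, the claim follows from the Cauchy-Schwarz inequality.

Next we show that $\int_{F\triangle B}\jx^{-1-\tau}$ is small. Consider
\[
Y_2=\jx^{-1-\tau}\big(x-(x\cdot e)e\big),
\]
which satisfies $Y_2\cdot e=0$ and $|Y_2|\le\jx^{-\tau}$. Since $\dv(x-(x\cdot e)e)=2-2(x\cdot e)/\rho$, Young's inequality gives
\[
\dv Y_2\ge(1-\tau)\jx^{-1-\tau}-2\rho^{-1}\jx^{-\tau}\ge\frac{1-\tau}2\jx^{-1-\tau}-C\rho^{-1-\tau}.
\]
We integrate this on $F\triangle B$. The flux through $\partial B$ vanishes, and the flux through $\partial^*F$ is at most $\int_{\partial^*F}\jx^{-\tau}|\nu-e|$. This proves the second claim.

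Finally, $\Theta(x,\nu)=\Theta(x,e)\,e\cdot\nu+O(\jx^{-\tau}|\nu-e|)$. So, up to a small error,
\[
\Lambda(F)-\Lambda(B)=\int(\chi_F-\chi_B)\Big(\dv\big(\Theta(x,e)e\big)-\frac2s\bar\psi\Big).
\]
The last factor is bounded by $C(\jx^{-1-\tau}+\rho^{-1-\tau}+s^{-1-\tau})$, and the proof is complete.
\end{proof}

From now on $V=\frac{4\pi}3\ell\lambda^3$. We say that $\Omega$ is \textit{almost minimizing} if $|\Omega|=V$ and $P(\Omega)\le I(V)+1$. The next result is the central estimate of this section. It requires no assumption on the curvature.

\begin{prp}\label{expansion}
For every $c\in W$ we have
\begin{equation}\label{upper}
I(V)/\ell\le4\pi\lambda^2+\Lambda(c,\lambda)+C\lambda^{2-2\tau}.
\end{equation}
Conversely, if $\Omega$ is almost minimizing, there is $c\in W$ such that
\begin{equation}\label{lower}
P(\Omega)/\ell\ge4\pi\lambda^2+\Lambda(c,\lambda)-C\lambda^{2-2\tau},\qquad|\Omega\triangle\mathcal T_{c,\lambda}|\le C\lambda^{3-\tau/2}.
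\end{equation}
\end{prp}
\begin{proof}
For $F\subset\R^3$ set
\[
\mathcal Q(F)=P(F)+\int_{\partial^*F}\Theta(x,\nu)-\frac2\lambda\Big(\int_F(1+\bar\psi)-\frac{4\pi}3\lambda^3\Big).
\]
If $|F|=\frac{4\pi}3s^3$ with $s=\lambda+O(\lambda^{1-\tau})$, then \eqref{elem} and a Taylor expansion in $s$ give
\begin{equation}\label{Q}
\mathcal Q(F)=4\pi\lambda^2+\delta(F)+\Lambda(F)+O(\lambda^{2-2\tau}).
\end{equation}
Let $c\in W$. By \eqref{elements} and \eqref{elem}, $|\mathcal T_{c,s}|/\ell=\int_{B_s(c)}(1+\bar\psi)+O(s^{3-2\tau})$. So $|\mathcal T_{c,s}|=V$ for some $s=\lambda+O(\lambda^{1-\tau})$. For this $s$ the same formulas give $P(\mathcal T_{c,s})/\ell\le\mathcal Q(B_s(c))+C\lambda^{2-2\tau}$. Now \eqref{upper} follows from \eqref{Q} and \eqref{Lbounds}. In particular $I(V)\le C\lambda^2$. We prove \eqref{lower} in three steps.

\smallskip
\noindent\textit{Step 1: area growth.} Let $R\ge r_1$ be such that $|\{r<R\}|\le V/4$. We remove $\{r\le R\}$ from $\Omega$ and restore the volume by Lemma \ref{basic}(ii). Almost minimality gives
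\[
P(\Omega;\{r<R\})\le1+CR^2+CR^3/\lambda\le CR^2 .
\]
For larger $R$ the same bound follows from $P(\Omega)\le C\lambda^2$. Let $\Omega'=\Omega\cap\{r>r_1\}$. Then $P(\Omega')\le P(\Omega)+C$ and $|\Omega'|=V+O(1)$. Summing on dyadic annuli, we get
\begin{equation}\label{growth}
\int_{\partial^*\Omega'}r^{-2\tau}\le C\lambda^{2-2\tau}.
\end{equation}

\noindent\textit{Step 2: passage to $\R^3$.} We apply Lemma \ref{slices} to $\Omega'$. By \eqref{elements}, \eqref{almostinv} and \eqref{elem},
\begin{equation}\label{volume}
\int_0^1\!\!\int_{F_\vartheta}(1+\bar\psi)\,d\vartheta=\frac{4\pi}3\lambda^3+O(\lambda^{3-2\tau}).
\end{equation}
Any two of the sets $F_\vartheta$ differ by a subset of $Z$, and $|Z|\le C\lambda^2$. So each of them has volume radius $\lambda+O(\lambda^{1-\tau})$.

Consider the norm $\Phi(x,z)=(1+\bar\psi)\sqrt{|z|^2-\bar\kappa(z,z)}$. On $\partial^*\Omega'\cap\mathcal D$, \eqref{elements} and \eqref{almostinv} give
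\[
\frac{dA_g}{dA_h}\ge\Phi(x,\nu')+(1-|\nu'|)-Cr^{-\tau}|\nu_0|-Cr^{-2\tau}\ge\Phi(x,\nu')-Cr^{-2\tau},
\]
where we used $1-|\nu'|\ge\nu_0^2/2$. For unit vectors $z$ we have $\Phi(x,z)\ge1+\Theta(x,z)-C\jx^{-2\tau}$. We apply Lemma \ref{slices}(i) to $\jx^{-2\tau}|z|$ and to $\Phi$. Together with \eqref{growth} and \eqref{volume}, this yields
\[
\int_0^1J(F_\vartheta)\,d\vartheta\le C\lambda^{2-2\tau},\qquad\int_0^1\mathcal Q(F_\vartheta)\,d\vartheta\le P(\Omega)/\ell+C\lambda^{2-2\tau}.
\]
Let $C_1$ be such that the right-hand side in Lemma \ref{hardy} is at most $\frac12\delta(F)+C_1(s^{2-2\tau}+J(F))$. Choose a level set $F=F_\vartheta$ at which $\mathcal Q+C_1J$ does not exceed its mean. Let $s$ be its volume radius, let $\delta=\delta(F)$, and let $c'$ be a center as in \eqref{FJ}. By \eqref{Q} and Lemma \ref{hardy},
\begin{equation}\label{step2}
P(\Omega)/\ell\ge4\pi\lambda^2+\Lambda(c',s)+\tfrac12\delta-C\lambda^{2-2\tau}.
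\end{equation}
Comparing with \eqref{upper} and using \eqref{Lbounds}, we find $\delta\le C\lambda^{2-\tau}$.

\smallskip
\noindent\textit{Step 3: moving the center to $W$.} For $\gamma\in\Gamma_0$, Lemma \ref{slices}(ii) gives $|F\triangle A_\gamma F|\le C\lambda^2$. By \eqref{FJ},
\[
|B_s(c')\triangle B_s(A_\gamma c')|\le C\lambda^2(1+\sqrt\delta)=o(\lambda^3),
\]
and therefore $|c'-A_\gamma c'|\le C(1+\sqrt\delta)$. The expression $\sum_{\gamma\in\Gamma_0}|z-A_\gamma z|$ is a norm on $W^\perp$. So the orthogonal projection $c$ of $c'$ on $W$ satisfies $|c-c'|\le C(1+\sqrt\delta)$. By \eqref{Lbounds},
\[
|\Lambda(c',s)-\Lambda(c,\lambda)|\le C\lambda^{1-\tau}\big(\sqrt\delta+\lambda^{1-\tau}\big)\le\tfrac12\delta+C\lambda^{2-2\tau}.
\]
With \eqref{step2}, this proves the first inequality in \eqref{lower}. The second follows from
\[
\int|\bar\chi-\chi_{B_\lambda(c)}|\le|Z|+|F\triangle B_s(c')|+|B_s(c')\triangle B_\lambda(c)|\le C\lambda^2\big(\sqrt\delta+\lambda^{1-\tau}\big).\qedhere
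\]
\end{proof}

\subsection{Existence and uniqueness}
In this subsection we assume the hypotheses of Theorem \ref{general}(iii). If $W\ne\{0\}$, the value of $G$ at $|\xi|=1$ and its limit $0$ at infinity are both larger than $G(0)$, and $G$ is monotone in $|\xi|$ between them. Hence $G(\xi)\ge G(0)+C^{-1}\min\{|\xi|^2,1\}$ on $W$. We compare \eqref{lower} with \eqref{upper} at the center $0$, using Lemma \ref{reduced} and $\lambda^{2-2\tau}=o(\lambda)$. This shows that the center in \eqref{lower} is $o(\lambda)$. Therefore
\begin{equation}\label{centered}
|\Omega\triangle\{r<\lambda\}|=o(\lambda^3),\qquad\text{uniformly for almost minimizing }\Omega .
\end{equation}

\begin{lem}\label{existence}
For every large $V$ there is an isoperimetric region of volume $V$.
\end{lem}
\begin{proof}
Let $\Omega_j$ be a minimizing sequence, converging locally to a set $\Omega$ of volume $V-v$. By \eqref{centered}, $0\le v=o(\lambda^3)$. By the coarea formula, after passing to a subsequence, there are $R_j\to\infty$ such that $\Omega_j\cap\{r<R_j\}\to\Omega$ in $L^1$ and the area of $\Omega_j\cap\{r=R_j\}$ tends to zero. We use lower semicontinuity for the inner parts and Lemma \ref{basic}(i) for the outer parts. With Lemma \ref{basic}(ii), we obtain
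\[
P(\Omega)+C^{-1}\min\{v,v^{2/3}\}\le I(V)\le P(\Omega)+Cv/\lambda .
\]
For large $\lambda$ this forces $v=0$.
\end{proof}

In dimension four, isoperimetric regions have smooth CMC boundary \cite{morgan}. We will use the following consequence of the monotonicity formula and of Allard's theorem \cite{allard}, \cite[\S17, \S24]{simon}. Suppose that hypersurfaces without boundary have uniformly bounded mean curvature for metrics converging in $C^3$, and that they converge as varifolds to a smooth hypersurface with multiplicity one. Then, locally, they are eventually single graphs over the limit, converging in $C^{1,\alpha'}$ for every $\alpha'<1$.

\begin{lem}\label{graph}
If $\Omega$ is an isoperimetric region of large volume $V$, then $\partial\Omega=\{r=\lambda u\}$ with $\|u-1\|_{2,\alpha}=o(1)$.
\end{lem}
\begin{proof}
Let $H$ be the mean curvature of $\partial\Omega$. We test the first variation with $\zeta(r/\lambda)Y_1$, where $\zeta$ is a cut-off equal to one on $[0,2]$. The first variation of the perimeter is $O(\lambda^2)$. By \eqref{centered}, that of the volume is $(3+o(1))V$. Hence $|H|\le C/\lambda$.

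Let $\Omega'=\Omega\cap\{r>r_1\}$. By \eqref{upper} and \eqref{growth}, its $h$-perimeter is at most $4\pi\ell\lambda^2+o(\lambda^2)$. By \eqref{centered} and \eqref{elem},
\[
\int_{\partial^*\Omega'}h(\nu,\partial_r)\,dA_h=\int_{\Omega'}\frac2r\,dv_h=4\pi\ell\lambda^2+o(\lambda^2).
\]
Subtracting, we get
\begin{equation}\label{tilt}
\int_{\partial^*\Omega'}|\nu-\partial_r|^2\,dA_h=o(\lambda^2).
\end{equation}
Take any sequence of such regions with $\lambda\to\infty$, and pull them back by any sequence of unwrapped charts. Volumes are multiplied by at most $C\lambda\cdot\lambda^{-4}$, and areas by at most $C\lambda\cdot\lambda^{-3}$. By \eqref{centered} the resulting sets converge in $L^1$ to $\{\varrho<1\}$. By \eqref{tilt} the integral of $|\nu-\partial_\varrho|^2$ on their boundaries tends to zero. The divergence theorem, applied to $\phi\,\partial_\varrho$ for test functions $\phi$, now shows that the boundaries converge as varifolds to $\{\varrho=1\}$ with multiplicity one. Their mean curvature $\lambda H$ is bounded. By Allard's theorem and Schauder estimates, they converge locally as radial graphs in $C^{2,\alpha}$.

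Since the charts were arbitrary, $\partial\Omega\cap\{\lambda/2\le r\le2\lambda\}$ is a graph $\{r=\lambda u\}$ with $\|u-1\|_{2,\alpha}=o(1)$. Let $\Omega^\circ$ be the bounded region which it encloses. The set $\Omega_1=\Omega\triangle\Omega^\circ$ does not meet $\{\lambda/2<r<2\lambda\}$, so $P(\Omega)=P(\Omega^\circ)+P(\Omega_1)$. Its volume $v$ is $o(\lambda^3)$. Lemma \ref{basic} gives
\[
C^{-1}\min\{v,v^{2/3}\}\le P(\Omega_1)=I(V)-P(\Omega^\circ)\le Cv/\lambda ,
\]
and so $v=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.} Part (i) follows from Propositions \ref{foliation} and \ref{stability}.

For (ii), Proposition \ref{expansion} and Lemma \ref{reduced} give $I(V)/\ell=4\pi\lambda^2+\lambda\inf_WG+o(\lambda)$. If $W=\{0\}$, the infimum is $G(0)=-4\pi(m+q)$. Otherwise, since $G$ is monotone in $|\xi|$ on $[0,1]$ and on $[1,\infty)$, it is the least of $-4\pi(m+q)$, $-\frac{8\pi}3q$ and $0$.

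For (iii), isoperimetric regions of large volume exist by Lemma \ref{existence}. Each of them is bounded by a leaf, by Lemma \ref{graph} and Proposition \ref{foliation}. Distinct leaves enclose distinct volumes, so the region is unique.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Since $|\Ric|\le\Sc$, the manifold is admissible. By Proposition \ref{positive}, either $W=\{0\}$ or $q=m>0$. In both cases parts (i) and (iii) of Theorem \ref{general} give the conclusion.\hfill$\square$

\subsection{Scalar-flat examples and a modified mean curvature}
We finally examine what happens when only the scalar curvature is controlled.

\medskip
\noindent\textbf{Proof of Theorem \ref{examples}.} For functions $f$ and $w>0$ on $\R^3$, the metric
\[
g=w^4e^{-f}|dx|^2+e^{2f}dt^2
\]
on $\R^3\times\mathbb S^1$ has scalar curvature $\Sc=-w^{-5}e^f\big(8\Delta w+\frac32|\nabla f|^2w\big)$. We take
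\[
f=\epsilon x_1\jx^{-2}\ \text{ for }g_1,\qquad f=\epsilon\jx^{-1}\ \text{ for }g_2 ,
\]
so that $|\nabla f|^2\le C\epsilon^2\jx^{-4}$. For small $\epsilon>0$, the equation
\[
w=1+\frac3{16}\,\frac1{4\pi|x|}*\big(|\nabla f|^2w\big)
\]
has a solution with $1\le w\le2$, by contraction in $L^\infty$. We have $w-1=O(r^{-1})$, and scaled Schauder estimates give the corresponding decay of the derivatives. Thus $g$ is scalar-flat and ALF of order one, with $W=\R^3$ and $\varphi=f+O(r^{-2})$. The terms in $f$ cancel in the mass integrand, which is $-8\partial_rw+O(r^{-3})$. Hence
\[
16\pi m=\frac32\int|\nabla f|^2w,\qquad\text{so that}\qquad0<m\le C\epsilon^2 .
\]
For $g_1$ we differentiate \eqref{identity}. By Lemma \ref{force}, uniformly in $p$,
\[
\mathcal F(p)\cdot(1,0,0)\longrightarrow8\pi m\frac{\xi_1}\sigma+\frac\epsilon\sigma\int_{\partial B_\sigma(\xi)}\frac{x_1\nu_1}{|x|^2}.
\]
The limit is continuous and equals $4\pi\epsilon/3$ at $p_0$. So $b_p\ne0$ on a fixed neighborhood of $p_0$ for large $\lambda$, and (i) follows from Lemma \ref{LS}(ii).

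For $g_2$ we have $\Delta f=O(r^{-5})$. Hence $\Ric(T,T)=O(r^{-4})$ and the metric is admissible, with $q=-\epsilon/2$. For small $\epsilon$, both $3m+q$ and $m+q$ are negative, and (ii) follows from Theorem \ref{general}.\hfill$\square$

\medskip
Cederbaum and Sakovich \cite{cs} improved the behaviour of the center of a CMC-foliation by adding a lower order correction to the mean curvature. A correction in the same spirit removes the last term of \eqref{identity}.

\begin{prp}\label{modified}
Let $(M,g)$ be ALF with $\Sc\in L^1$, $\Sc=o(r^{-3})$ and $m\ne0$. Then the complement of a compact set is smoothly foliated by closed hypersurfaces on which $|T|_g^{-1/2}H$ is constant.
\end{prp}
\begin{proof}
We multiply $\mathcal H$ by $|T|_g^{-1/2}=1-\frac14k(T,T)+O(r^{-2\tau})$. The bounds \eqref{Ebounds} and Lemma \ref{LS} remain valid. In Lemma \ref{force}, the function $\dot{\mathcal H}_p$ acquires the term $-\frac1{2\sigma}k(T,T)$. Its contribution to $\mathcal F\cdot a$ is $-\frac1s\int_{\partial B_s(c)}\varphi\,a\cdot\nu$, which cancels the derivative of the last term of \eqref{identity}. By the proof of Lemma \ref{reduced}, $\mathcal F\to8\pi m\,\xi/\sigma$ in $C^1$. We conclude as in Proposition \ref{foliation}.
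\end{proof}

\begin{rem}\label{remfinal}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{main} we have $\miso=2m$. For the Taub-NUT metric $(1+2m_0/r)|dx|^2+(1+2m_0/r)^{-1}\eta^2$ one finds $m=q=m_0/2$. Thus $\miso=m_0$ and the translational eigenvalues are asymptotic to $4m_0\lambda^{-3}$, in agreement with a direct computation on the level sets of $r$.
\item McCormick \cite{mccormick} suggested that a weighted asymptotically Euclidean end of positive weighted mass should admit a centered foliation by surfaces of constant weighted mean curvature. The quotient of $g_1$ by $\mathbb S^1$ is $(\R^3,w^4e^{-f}|dx|^2)$ with density $e^f$. Its weighted mass is $m>0$, and its surfaces of constant weighted mean curvature lift to CMC hypersurfaces. Hence, without further conditions on the density such as asymptotic parity, there need not be such a foliation by asymptotically round and centered spheres.
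\end{enumerate}
\end{rem}

\end{document}
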